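# The leading root of the deformed exponential: a proof of Sokal's positivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistence exponents of MA(1) and AR(1) sequences with uniform innovations are determined by the smallest zero $\xi(q)$ of the deformed exponential function. Sokal conjectured that $\xi$ is analytic in the unit disc and has positive Taylor coefficients. We prove both statements, by representing $\log\xi$ through a probability measure on the unit circle. We also disprove the strongest of his positivity conjectures for the $k$-th zero: it fails for every sufficiently large $k$.

## 1. Introduction

For i.i.d. $(X_i)$, the MA(1) persistence exponent is
$$\lambda(\theta)=\lim_n \mathbb P(X_1>\theta X_0,\dots,X_n>\theta X_{n-1})^{1/n}.$$
For symmetric Laplace innovations and $0\le\theta<1$, Aurzada and Raschel [1] found $\lambda(\theta)=(1-\theta)/2$. For uniform innovations the answer involves the deformed exponential
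$$f(x)=f(x;q)=\sum_{n\ge0}\frac{(-x)^n}{n!}\,q^{n(n-1)/2},\qquad |q|\le1,\qquad f'(x)=-f(qx).$$
If the innovations are uniform on $[-1,1]$ and $|\theta|<1$, then $\lambda(\theta)=1/(2\xi(\theta))$, where $\xi(\theta)$ is the first positive zero of $f(\cdot;\theta)$ [2, 3]. The same zero governs the uniform AR(1) sequence and the Mallows–Riordan polynomials [4]. Its dependence on the parameter is the subject of conjectures that Sokal began to formulate around 2009.

For small $q\neq0$, order the zeros of $f$ by modulus and write
$$\xi_k(q)=kq^{1-k}\Big(1+\sum_{n\ge1}a_{k,n}q^n\Big)=\frac{kq^{1-k}}{1-\sum_{n\ge1}\hat a_{k,n}q^n}.$$
The *leading root* is $\xi=\xi_1=1+\frac q2+\frac{q^2}2+\frac{11q^3}{24}+\cdots$. Sokal [5] conjectured that all its coefficients are strictly positive, and he proved the analogue for the partial theta function. His conjectures for general $k$, as recorded in [6], are:

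1. Both series converge for $|q|<1$.
2. $a_{k,n}\ge0$ for all $k,n$.
3. $\hat a_{k,n}\ge0$ for all $k,n$.

**Previous results.** For $0<q<1$ the zeros are positive and simple (Morris–Feldstein–Bowen, Iserles; see [6]). Sokal proved that $\xi$ is analytic for $|q|<0.44175$, and that all zeros are simple with distinct moduli for $0<|q|<0.207875$ [6, Theorem 1]. Dyachenko [7] treated special complex $q$. Wang and Zhang [8] expanded $\xi_k(q)$ as $k\to\infty$ for fixed $q\in(0,1)$. Conjectures 2 and 3 were checked numerically by Sokal for $k=1$, $n\le65535$, and by Kuznetsov [6] for all $k$ and $n\le300$.

**New results.** Let $\mathbb D$ be the open unit disc.

**Theorem 1.** *For every $q\in\overline{\mathbb D}\setminus\{1\}$, the function $f(\cdot;q)$ has exactly one zero $\xi(q)$ of minimal modulus, and this zero is simple. There is a symmetric, absolutely continuous probability measure $\nu$ on $\mathbb R/2\pi\mathbb Z$ such that*
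$$\xi(q)=\frac1{1-q}\exp\int\log(1-qe^{-it})\,d\nu(t),\qquad q\in\mathbb D. \tag{1}$$
*Consequently*
$$\log\xi(q)=\sum_{n\ge1}c_n\frac{q^n}n,\qquad c_n=\int(1-\cos nt)\,d\nu(t)>0 .$$
*In particular, the Taylor series of $\xi$ has radius of convergence $1$ and strictly positive coefficients. The same holds for $\xi^s$ for every $s>0$.*

**Theorem 2.** *Conjecture 3 is false. For every sufficiently large $k$ there is an $n$ with $\hat a_{k,n}<0$.*

Thus the uniform MA(1) exponent is
$$\lambda(\theta)=\frac{1-\theta}{2}\exp\Big(-\int\log|1-\theta e^{it}|\,d\nu(t)\Big).$$
Its decay rate $-\log\lambda(\theta)=\log2+\sum c_n\theta^n/n$ is absolutely monotone on $[0,1)$, and $c_n\to1$. The Laplace exponent of [1] is given by the same series with $c_n\equiv1$.

Conjectures 1 and 2 for $k\ge2$, and Conjecture 3 for small $k$, are not settled here.

**Method.** We show that $\xi(q)$ rotates monotonically as $q$ moves along the unit circle. Potential theory then gives (1). The hard range is $q$ near $1$, where many zeros have nearly the same modulus. There we use a monotone functional for a complex delay equation, inspired by Voorhoeve's complex Rolle theorem [9]. It is initialised by a saddle-point estimate of the kind used for real $q$ in [10].

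All decimal constants below come from evaluating elementary functions. Notation introduced after Section 2 is local to its section.

## 2. Preliminaries

Let $\rho=\rho(q)$ be the minimal modulus of a zero of $f$. Put
$$E(x)=\frac{xf'(x)}{f(x)}=-\frac{xf(qx)}{f(x)}=-\sum_{n\ge1}\sigma_nx^n .$$
Since $|f(x)|\le e^{|x|}$, Hadamard's theorem gives $\sigma_n=\sum_j\xi_j^{-n}$ for $n\ge2$. Here the zeros are listed by increasing modulus, with multiplicity. For $|q|<1$ the function $f$ has order zero, so this also holds for $n=1$.

The identity $xE'/E=1+E(qx)-E(x)$ gives $\sigma_1=1$ and
$$(n-1)\sigma_n=\sum_{i=1}^{n-1}(1-q^i)\sigma_i\sigma_{n-i}.$$
Hence $\sigma_n=(1-q)^{n-1}J_n(q)/(n-1)!$, where the Mallows–Riordan polynomial $J_n$ has nonnegative coefficients and $J_n(1)=n^{n-2}$ (see [4]). With $\tau_n=n^{n-1}/n!$ we obtain
$$|\sigma_n|\le\tau_n|1-q|^{n-1},\qquad \rho\ge\frac1{e|1-q|},\qquad \sigma_4=\frac{(1-q)^3(6+6q+3q^2+q^3)}6. \tag{2}$$
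Since $\sigma_2=1-q$, we have $\rho<\infty$ for $q\ne1$. Since $|f(x)-1|\le e^{|x|}-1$, we have $\rho\ge\log2$.

The core of the paper is the following statement.

**Proposition 3.** *Let $|q|=1$, $q\ne1$. Then $f$ has exactly one zero $\xi$ of modulus $\rho$. It is simple, $\operatorname{Re}\xi>0$, and $\operatorname{Re}E(q\xi)\ge0$.*

It is proved in Sections 4–6. By complex conjugation we may assume there that $q=e^{-i\beta}$ with $0<\beta\le\pi$.

## 3. Proposition 3 implies Theorem 1

By Hurwitz's theorem, $U=-\log\rho$ is continuous on $\overline{\mathbb D}\setminus\{1\}$. Since $U=\limsup n^{-1}\log|\sigma_n|$, Fatou's lemma and (2) show that $U$ is subharmonic in $\mathbb D$.

The function $f$ and all its derivatives are continuous on $\mathbb C\times\overline{\mathbb D}$. So near each boundary point other than $1$, the minimal zero $\xi(q)$ remains unique and simple. It is holomorphic inside and $C^1$ up to the boundary. From $qf_q=\frac12x^2f_{xx}$ and $xf_{xx}/f_x=E(qx)$ we get
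$$-q\,\xi'(q)/\xi(q)=\tfrac12E(q\xi).$$
Let $m(t)$ be the real part of this quantity at $q=e^{it}$, $0<t<2\pi$. By Proposition 3, $m\ge0$. The function $m$ is the outward normal derivative of $U$, and it also equals $-\frac d{dt}\arg\xi(e^{it})$. As $\operatorname{Re}\xi>0$,
$$c:=\frac1\pi\int_0^{2\pi}m(t)\,dt\le1 .$$

Define the harmonic function
$$H(q)=c\log|1-q|-\frac1\pi\int_0^{2\pi}\log|1-qe^{-it}|\,m(t)\,dt .$$
In polar coordinates, $r\partial_rH$ is the Poisson integral of $m$ minus $\frac c2(1-|q|^2)/|1-q|^2$. It therefore tends to $m(t)$ as $q\to e^{it}\ne1$.

So $Z=U-H$ is subharmonic in $\mathbb D$. Near each boundary point other than $1$ it is harmonic, with vanishing normal derivative. By Schwarz reflection, $Z(1/\bar q)=Z(q)$ extends it to a subharmonic function on $\widehat{\mathbb C}\setminus\{1\}$. By (2), $m\ge0$ and $c\le1$,
$$Z(q)\le1+(1-c)\log|1-q|+c\log2\le1+\log2 \qquad (q\in\mathbb D).$$
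Liouville's theorem for subharmonic functions gives $Z\equiv Z(0)=0$. Letting $q\to1$ in the last display gives $c=1$.

Put $d\nu=m\,dt/\pi$, which is symmetric by conjugation. The right side of (1) is holomorphic in $\mathbb D$, has modulus $\rho(q)$, and equals $1$ at $0$. It therefore agrees with the leading root near $0$. By analytic continuation it is a zero of $f$, of minimal modulus, throughout $\mathbb D$.

It remains to prove uniqueness and simplicity inside the disc. The function
$$U_2=-\log|\xi_2|=\limsup n^{-1}\log|\sigma_n-\xi^{-n}|$$
is subharmonic, by the same argument as for $U$. Since $U$ is harmonic, $U_2-U\le0$ is subharmonic. It equals $-\infty$ at $0$, so it is negative everywhere by the maximum principle.

Finally, the radius of convergence is exactly $1$, because $\rho\to\infty$ as $q\to1$. ∎

## 4. The size of the leading root

**Lemma 4.** *Let $q=e^{-i\beta}$.*

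(a) *If $0<\beta\le\pi/3$, then $\beta\rho\le5/4$.*

(b) *If $\pi/3\le\beta\le\pi$, then $\rho<0.95$.*

(c) *If $\pi/2\le\beta\le\pi$, then $\rho<0.805$.*

*Proof.* With $c=\cos\beta$ we have $|J_4(q)|^2=Q(c):=34+78c+96c^2+48c^3$.

(a) By Jensen's formula, $N(r)=\sum\log^+(r/|\xi_j|)\le r$. Since $N$ is convex in $\log r$ and $N(\rho)=0$, we also have $N(r)\le e\rho\log(r/\rho)$ on $[\rho,e\rho]$. Therefore
$$|\sigma_4|\le16\int_\rho^\infty N(r)r^{-5}dr\le\big(e+\tfrac13e^{-3}\big)\rho^{-3}<2.735\,\rho^{-3}.$$
Here $Q\ge Q(1/2)=103$, so (2) gives $|1-q|\rho<1.18$. Also $\beta/|1-q|\le\pi/3$, which proves (a).

(b), (c) By Jensen's formula and Parseval's identity, for $r\ge2$,
$$\frac{r^{2k}}{|\xi_1\cdots\xi_k|^2}\le\sum_n\frac{r^{2n}}{n!^2}=\frac1\pi\int_0^\pi e^{2r\cos t}dt\le11.302\,e^{2r-4}.$$
The last bound holds at $r=2$, and $e^{-2r}$ times the integral decreases in $r$. Thus, for $k\ge2$,
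$$|\xi_1\cdots\xi_k|^{-1}\le b_k:=\sqrt{11.302}\,e^{k-2}k^{-k}.$$
We have $b_2^4<1/2$, $b_3/b_2=4e/27$, and $b_k/b_{k-1}\le1/(k-1)$. Hence $\sum_{k\ge3}(b_k/b_{k-1})^4<0.05$.

Suppose $\rho\ge r_0$. The partial products of the nonincreasing sequence $(|\xi_j|^{-1})$ are then bounded by those of $(1/r_0,\ b_2r_0,\ b_3/b_2,\dots)$. The Weyl–Pólya majorization inequality gives
$$|\sigma_4|\le r_0^{-4}+r_0^4/2+0.05 .$$
The right side is less than $1.686$ for $r_0=0.95$, and less than $2.65$ for $r_0=0.805$.

On the other hand, $|\sigma_4|^2=\frac29(1-c)^3Q(c)$. Its derivative in $c$ is $-\frac{16}3(1-c)^2(1+5c+14c^2+12c^3)$. The cubic is positive at its critical points $-1/2$ and $-5/18$, so it has a single real root. Hence the minimum of $|\sigma_4|$ over an interval of $\beta$ is attained at an endpoint. Its values at $\pi/3$, $\pi/2$ and $\pi$ are $\sqrt{103}/6>1.69$, $\sqrt{272}/6>2.74$ and $8/3$. This contradicts $\rho\ge r_0$ in both cases. ∎

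## 5. Proof of Proposition 3 for $0<\beta\le\pi/3$

Fix $r\in[1/2,\rho]$, so that $\beta r\le5/4$. Put $\mu=\sqrt{3\beta/\pi}\le1$ and $F(\psi)=f(ire^{i\psi})$. Then $F$ solves the delay equation
$$F'(\psi)=re^{i\psi}F(\psi-\beta). \tag{3}$$

### 5.1. An estimate on a quarter circle

For $0\le\chi\le(\pi+\beta)/2$, let $W=W(\chi)=p+iw=|W|e^{i\gamma}$ be the point of the closed first quadrant with
$$|W|e^p=\beta r,\qquad\gamma+w=\chi .$$
It exists because $\gamma+w$ increases from $0$ to $\pi/2+\beta r$ along the curve $|W|e^p=\beta r$. Thus $We^W=\beta re^{i\chi}$. We claim that
$$p\le0.652,\qquad|W|\le0.93,\qquad w-p\le0.581,\qquad\gamma\ge4\chi/7. \tag{4}$$
These follow from $|W|e^p\le5/4$ and $\chi\le2\pi/3$:

- The first follows from $pe^p\le5/4$.
- If $|W|>0.93$, then $p<0.296$, $\gamma>1.24$ and $w>0.88$, so $\chi>2\pi/3$.
- If $w>p$, then $w-p=w(1-\cot\gamma)\le(2\pi/3-\gamma)(\gamma+1-\pi/2)\le(1+\pi/6)^2/4$.
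- If $w>3\gamma/4$, then $\gamma<1.2$. In that range $\log(\gamma/\sin\gamma)\ge\gamma^2/6$ and $\gamma\cot\gamma\ge1-3\gamma^2/8$. Hence $\log|W|+p\ge\log\frac34+\frac34-\frac{11}{96}\gamma^2>\log\frac54$, which is impossible.

With $P=1+p$, we deduce
$$|W|\le0.72P,\qquad|1+W|^{1/2}\le\min\big(1.111\sqrt P,\ 1.286\big). \tag{5}$$
For the first bound, use $|W|\le0.93$ if $p\ge0.3$, and the convex majorant $|p+i(p+0.581)|$ if $p\le0.3$. For the second, use $w\le0.72P$ and the convex majorant $|1+W|^2\le1+2p+\frac{25}{16}e^{-2p}$.

**Lemma 5.** *For $0\le\chi\le(\pi+\beta)/2$,*
$$F(\chi-\beta/2)=\exp\Big(\frac{W+W^2/2}{i\beta}\Big)\frac{1+\eta(\chi)}{\sqrt{1+W}},\qquad|\eta(\chi)|\le\mu\,\big(0.357+0.2e^{-3\chi/2}\big).$$
*In particular $|\eta|\le0.56\mu$ always, and $|\eta|\le0.4\mu$ for $\chi\ge\pi/3$.*

*Proof.* Let $b_0=p+\pi/2<2.23$. Let $\mathcal C$ consist of the half-line $\zeta=(1-i)b$, $b\le b_0$, followed by the half-line $\zeta=b_0-iy$, $y\ge b_0$. The Gaussian integral over $(1-i)\mathbb R$ and Cauchy's theorem give
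$$e^{-i\beta n^2/2}=\frac1{(1-i)\sqrt{\pi\beta}}\int_{\mathcal C-W}e^{n\zeta+\zeta^2/(2i\beta)}d\zeta .$$
The deformation is legitimate because $|e^{\zeta^2/(2i\beta)}|=e^{\operatorname{Re}\zeta\operatorname{Im}\zeta/\beta}$.

Now $F(\chi-\beta/2)=\sum_nY^ne^{-i\beta n^2/2}/n!$ with $Y=We^W/(i\beta)$. Since $\operatorname{Re}\zeta$ is bounded above on the contour, we may sum under the integral. After translation by $W$ we get $F(\chi-\beta/2)=e^{(W+W^2/2)/(i\beta)}J$, where
$$J=\frac1{(1-i)\sqrt{\pi\beta}}\int_{\mathcal C}e^{S(\zeta)/(i\beta)}d\zeta,\qquad S(\zeta)=\frac{\zeta^2}2+W(e^\zeta-1-\zeta).$$
We compare $J$ with $(1+W)^{-1/2}=(\pi\beta)^{-1/2}\int_{\mathbb R}e^{-b^2(1+W)/\beta}db$.

*The diagonal part.* Here $S/(i\beta)=-b^2(1+Wg)/\beta$, with
$$g=2\int_0^1(1-s)e^{s\zeta}ds=\frac{(e^b\sin b-b)+i(e^b\cos b-1-b)}{b^2}.$$

For $0\le b\le2.23$ we have $\operatorname{Im}g\le0$, by concavity of its numerator. We also have $\operatorname{Re}g\ge1$. Indeed, $e^b\sin b-b-b^2$ vanishes with its derivative at $0$, is first convex and then concave, and is positive at $2.23$. So $\operatorname{Re}(1+Wg)\ge P$ in this range.

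For $b=-c<0$ we have $\operatorname{Re}g\ge\max(0,\operatorname{Im}g)$, since $\sin c+\cos c\le e^c$. Also $\operatorname{Im}g\le1/3$: the integral gives $\operatorname{Im}g\le c/3$, and for $c\ge1$ the explicit formula gives $\operatorname{Im}g\le(c-0.8)/c^2$. By (4), $\operatorname{Re}(1+Wg)\ge0.8$ in this range.

Next, $g-1=\zeta\int_0^1(1-s)^2e^{s\zeta}ds$. By convexity in $b$,
$$|g-1|\le\tfrac{\sqrt2}3|b|\,\big(1+0.43\max(b,0)\big)\qquad(b\le 2.23).$$
Use $|e^{-A}-e^{-B}|\le|A-B|\int_0^1e^{-\operatorname{Re}(sA+(1-s)B)}ds$ and integrate in $b$. Replacing $g$ by $1$ on the diagonal part then changes $J$ by at most
$$\frac{\sqrt{2\beta}\,|W|}{6\sqrt\pi}\Big(\frac1{0.8P}+\frac{1+0.43\cdot\frac34\sqrt{\pi\beta}}{P^2}\Big).$$
By (5) and $1\le P\le1.652$, the contribution to $|\eta|$ is at most
$$0.1089\,\mu\,\big(1.25\sqrt P+1.585/\sqrt P\big)\le0.31\mu.$$
The omitted Gaussian tail $b>b_0$ has modulus at most $\sqrt{\beta/\pi}\,e^{-b_0^2/\beta}/(2b_0)\le0.0175\,\mu e^{-p}$.

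*The vertical part.* Here the integrand has modulus $e^{\operatorname{Im}S/\beta}$, where
$$\operatorname{Im}S=-\frac\pi2y-w(1+b_0)+\beta re^{\pi/2}\sin(\gamma-y),\qquad\beta re^{\pi/2}\le K:=6.02 .$$
The set where the sine is nonpositive contributes to $|J|$ at most
$$(2\pi\beta)^{-1/2}\int_{b_0}^\infty e^{-\pi y/(2\beta)}dy\le0.0247\,\mu e^{-p}.$$
Elsewhere $y=\gamma+3\pi/2+2\pi j+s$ with $j\ge0$ and $|s|<\pi/2$. Since $\cos s\le1-4s^2/\pi^2$,
$$\operatorname{Im}S\le-\frac\pi2\chi-\frac{3\pi^2}4-\pi^2j-\frac\pi2s+K\Big(1-\frac{4s^2}{\pi^2}\Big).$$
Integrating in $s$ and summing in $j$ bounds this contribution by
$$\frac{\pi}{\sqrt{8K}\,(1-e^{-\pi^2/\beta})}\exp\Big(\frac{K-3\pi^2/4+\pi^4/(64K)-\pi\chi/2}\beta\Big)\le0.155\,\mu e^{-3\chi/2}.$$

Multiply the last three errors by $|1+W|^{1/2}$ and use (5). Together they contribute at most $\mu(0.047+0.2e^{-3\chi/2})$ to $|\eta|$. ∎

Taking $r=\rho$, we obtain
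$$f(i\rho e^{i\psi})\ne0\qquad(0\le\psi\le\pi/2). \tag{6}$$

Now let $r<\rho$, so that $F$ has no real zeros. Define
$$u=F'/F,\qquad a=\operatorname{Im}u=\operatorname{Re}E(ire^{i\psi}),\qquad\vartheta(\psi)=\psi-\int_{\psi-\beta}^\psi a .$$
By (3), $\vartheta$ is a continuous argument of $u$. Thus
$$a=|u|\sin\vartheta,\qquad\vartheta'(\psi)=1+a(\psi-\beta)-a(\psi). \tag{7}$$

**Lemma 6.** *We have $0<\vartheta(\pi/2)<\pi$, and $a>-1$ on $[\pi/2-\beta,\pi/2]$.*

*Proof.* Let $\psi\in[\pi/2-\beta,\pi/2]$ and $\chi_\pm=\psi\pm\beta/2$. Then $\chi_-\ge0$ and $\chi_+\ge\pi/3$. By (3), Lemma 5 and $dW/d\chi=iW/(1+W)$,
$$u=u_0\,\frac{1+\eta(\chi_-)}{1+\eta(\chi_+)},\qquad\log(\beta u_0)=\frac1\beta\int_{\chi_-}^{\chi_+}\log W\,d\chi+\frac i2\int_{\chi_-}^{\chi_+}\frac{W\,d\chi}{(1+W)^2}.$$
Let $\vartheta_0$ be the imaginary part of this logarithm. By continuity of $\eta$,
$$\vartheta=\vartheta_0+\operatorname{Arg}(1+\eta(\chi_-))-\operatorname{Arg}(1+\eta(\chi_+)).$$
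Since $|W|<1$, the number $W/(1+W)^2=(W+2+1/W)^{-1}$ lies in the closed first quadrant. Also $0\le\arg(1+W)\le\pi/4$. Hence, by (4),
$$\beta|u_0|\le0.93,\qquad4\psi/7\le\vartheta_0\le5\pi/8 .$$

At $\psi=\pi/2$ both $\chi_\pm\ge\pi/3$. So $|\vartheta-\vartheta_0|\le2\arcsin0.4<2\pi/7$, which proves the first claim.

Put $d=0.4\mu$. The number $1/(1+\eta(\chi_+))$ lies in the disc with centre $1/(1-d^2)$ and radius $d/(1-d^2)$. Therefore
$$a\ge|u_0|\,\frac{\sin\vartheta_0-d-0.56\mu(1+d)}{1-d^2}\ge|u_0|\,\frac{\sin\vartheta_0-1.184\mu}{1-d^2}.$$
Here $\sin\vartheta_0\ge\sin(4\psi/7)\ge0.87\cdot4\psi/7\ge0.78-0.521\mu^2$. Also $1.184\mu-0.78\le0.404\mu^2$ on $[0,1]$. So
$$a\ge-\frac{0.93\cdot0.925\,\mu^2}{0.84\,\beta}>-0.98 .\qquad ∎$$

### 5.2. A monotone functional

Let $\psi_1=\psi_1(r)$ be the first point after $\pi/2$ at which $\vartheta\in\{0,\pi\}$. It exists because $\vartheta(\psi+2\pi)=\vartheta(\psi)+2\pi$.

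On $[\pi/2,\psi_1)$ we have $a>0$. By Lemma 6 and (7), $\vartheta'(\psi_1)>0$, so $\vartheta(\psi_1)=\pi$. If $\psi_1<\pi/2+\beta$, the definition of $\vartheta$ and Lemma 6 would give $\vartheta(\psi_1)\le\pi/2+\beta<\pi$. Hence $a\ge0$ on $[\psi_1-\beta,\psi_1]$, and consequently $\psi_1\ge\pi$.

Write $a_\pm=\max(\pm a,0)$, and define
$$M(\psi)=\int_{\psi-\beta}^\psi a_-,\qquad h(t)=\int_0^t\mathbf 1_{\{\sin s<0\}}\,ds,\qquad D=h(\vartheta)-M .$$
The zeros of $a$ are isolated, and (7) gives
$$D'(\psi)=\begin{cases}1+a_+(\psi-\beta),&a(\psi)<0,\\ a_-(\psi-\beta),&a(\psi)>0.\end{cases}$$
So $D$ is nondecreasing. We have $D(\psi_1)=0$, and $a<0$ just after $\psi_1$. Hence $D>0$ on $(\psi_1,\infty)$, and therefore
$$\vartheta>\pi\quad\text{and}\quad M<h(\vartheta)\qquad\text{on }(\psi_1,\infty). \tag{8}$$

On that interval $\vartheta\le\psi+M\le\psi+h(\vartheta)$. The function $t-h(t)$ is nondecreasing and equals $2\pi$ at $t=3\pi$. So $\vartheta<3\pi$ as long as $\psi<2\pi$. We conclude that
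$$0<\vartheta\le\psi+\pi,\qquad M\le\min\big(\pi,(\vartheta-\pi)_+\big)\qquad(\pi/2+\beta\le\psi<2\pi). \tag{9}$$

### 5.3. The limit $r\uparrow\rho$

We now indicate the dependence on $r$ by a subscript. Let $\xi=i\rho e^{i\psi_0}$ be any zero of modulus $\rho$, of multiplicity $m$. By (6) we may take $\pi/2<\psi_0<2\pi$. With $\delta=\log(\rho/r)$,
$$u_r(\psi)=\frac m{\psi-\psi_0+i\delta}+O(1) \tag{10}$$
uniformly for $\psi$ near $\psi_0$ and small $\delta\ge0$.

*Location.* By (10), $a_r(\psi_0)<0$ for $r$ near $\rho$. So $\psi_0>\psi_1(r)\ge\pi$, which gives $\operatorname{Re}\xi>0$.

*Simplicity.* By (10), $\liminf_{r\uparrow\rho}M_r(\psi_0+\epsilon)\ge m\pi-O(\epsilon)$. Thus (9) forces $m=1$.

*The inequality.* Fix a small $\epsilon>0$ and take $r$ close to $\rho$. By (10), $\vartheta_r(\psi_0-\epsilon)$ is within $O(\epsilon)$ of an odd multiple of $\pi$. By (9) that multiple is $\pi$, and so $M_r(\psi_0-\epsilon)=O(\epsilon)$.

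Let $r\uparrow\rho$ and then $\epsilon\downarrow0$. We find that $a_\rho\ge0$ wherever it is defined on $(\psi_0-\beta,\psi_0)$. Since $f(q\xi)=-f'(\xi)\ne0$, continuity gives
$$\operatorname{Re}E(q\xi)=a_\rho(\psi_0-\beta)\ge0.$$

*Uniqueness.* The function $a_\rho$ extends meromorphically in $\psi$. It is not identically zero: otherwise $u_\rho$ would be real, while (3) would give $\operatorname{Im}(u_\rho'/u_\rho)=1$. Hence $a_\rho(\psi_0-\epsilon)>0$ for small $\epsilon$.

It follows that $\vartheta_r(\psi_0-\epsilon)<\pi$ for $r$ near $\rho$. By (8), $\psi_0-\epsilon<\psi_1(r)<\psi_0$. So $\psi_0=\lim_{r\uparrow\rho}\psi_1(r)$, which determines $\xi$ uniquely. ∎

## 6. Proof of Proposition 3 for $\pi/3\le\beta\le\pi$

Let $\xi$ be a zero of modulus $\rho<0.95$. Put
$$d_n=\frac{(-\xi)^nq^{n(n-1)/2}}{n!},\qquad s_n=\sum_{j\le n}d_j=-\sum_{j>n}d_j,\qquad\kappa=\frac{\rho^2}2,\qquad T=\sum_{n\ge3}\frac{\rho^n}{n!}.$$
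Then $f(\xi z)=(1-z)\varphi(z)$, where
$$\varphi(z)=\sum_{n\ge0}s_nz^n=1-\sum_{n\ge2}d_n(z+\dots+z^{n-1}). \tag{11}$$
For $|z|\le1$ we have $|\varphi(z)-1|\le1-(1-\rho)e^\rho<1$. So $\xi$ is simple and is the only zero of modulus $\rho$.

Also $|1-\xi|\le e^\rho-1-\rho<0.64$. So $\xi=\rho e^{-i\alpha}$ with $|\alpha|\le\arcsin|1-\xi|<\pi/3$. Taking the imaginary part of $e^{i\alpha}f(\xi)=0$ gives
$$\sin\alpha=-\sum_{n\ge2}\operatorname{Im}(e^{i\alpha}d_n)\ \ge\ \kappa\sin(\beta+\alpha)-T. \tag{12}$$

It remains to prove $\operatorname{Re}E(q\xi)\ge0$. Below, each bound on a positive power series in $\rho$ follows by evaluating it at the largest allowed $\rho$.

### Case A: $\pi/3\le\beta\le\pi/2$

Here
$$T\le0.205\rho^2,\qquad\sum_{n\ge2}|s_n|\le(\rho-2)e^\rho+\rho+2\le0.261\rho^2,$$
$$R:=\sum_{n\ge2}n|s_n|\le\kappa(e^\rho-1)-T\le0.621\rho^3 .$$
By (12), $\sin\alpha\ge-T$, so $\alpha\ge-0.19$. If $\alpha\le\pi/6$, then $\sin(\beta+\alpha)\ge0.75$, and (12) gives $\sin\alpha\ge0.17\rho^2$. This bound also holds if $\alpha>\pi/6$.

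So $s=qs_1=q(1-\xi)$ satisfies
$$\operatorname{Re}s=(1-\rho\cos\alpha)\cos\beta+\rho\sin\beta\sin\alpha\ge0.147\rho^3,\qquad|s|\ge\kappa-T\ge\sum_{n\ge2}|s_n| .$$
Hence $\Phi=|\varphi(q)|\ge0.764>R$, and $\operatorname{Re}\big(s\,\overline{\varphi(q)}\big)\ge\operatorname{Re}s$. Since $\operatorname{Re}E(q\xi)=\frac12+\operatorname{Re}\big(q\varphi'(q)/\varphi(q)\big)$,
$$\Phi^2\operatorname{Re}E(q\xi)\ge\operatorname{Re}s-\Phi(R-\Phi/2)\ge0.147\rho^3-0.764\,(0.621\rho^3-0.382)>0 .$$

### Case B: $\pi/2\le\beta\le\pi$

Now $\rho<0.805$. Thus $\kappa<0.325$, $T\le\kappa/3$ and $|\alpha|<0.45$.

Write $q=-e^{i\varepsilon}$ with $\varepsilon=\pi-\beta$, and put $\omega=3\varepsilon/2-\alpha$. Then $d_n$ is a real multiple of $e^{i(n\omega+n(n-4)\varepsilon/2)}$. We use the elementary inequality
$$|\sin x|\le k\sin y\qquad(|x|\le ky,\ \ k\ge1,\ \ 0\le y\le\pi/2). \tag{13}$$

We first show that $\varepsilon\le\omega\le3\pi/4$. The number $e^{i\alpha}d_n$ is a real multiple of $e^{i(n-1)(n\varepsilon/2-\alpha)}$. If $\alpha>\varepsilon/2$, then (12) and (13) give
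$$\sin\alpha\le\sin\alpha\sum_{n\ge2}(n-1)^2\frac{\rho^n}{n!}<0.89\sin\alpha,$$
which is impossible. So $\omega\ge\varepsilon$. The upper bound is clear if $\alpha\ge0$. If $\alpha<0$, then (12) gives $\sin(\varepsilon-\alpha)<1/3$. Hence $\varepsilon-\alpha<0.34$ and $\omega<0.51$.

Put $A=e^{i\omega}\varphi(q^2)$ and $B=\varphi(q)$. From $E(q\xi)=-q(1+q)\xi\,\varphi(q^2)/\varphi(q)$ we get
$$\operatorname{Re}E(q\xi)=2\rho\sin(\varepsilon/2)\operatorname{Im}(A\bar B)/|B|^2 .$$
So we must show that $\operatorname{Im}(A\bar B)\ge0$. By (11),
$$A=e^{i\omega}+\kappa e^{3i\omega}+R_A,\qquad B=1-\kappa e^{i(2\omega-\varepsilon)}+R_B,$$
where $|R_A|\le\sum_{n\ge3}(n-1)\rho^n/n!<0.24$ and $|R_B|\le\sqrt2\,T<0.153$.

*Suppose $\pi/4\le\omega\le3\pi/4$.* Without the remainders, $\operatorname{Im}(A\bar B)$ equals
$$\sin\omega+\kappa\sin3\omega+\kappa\sin(\omega-\varepsilon)-\kappa^2\sin(\omega+\varepsilon).$$
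The first two terms form a concave function of $\sin\omega\in[1/\sqrt2,1]$, so their sum is at least $0.675$. The whole expression is therefore at least $0.569$. The remainders change it by at most $0.24\cdot1.478+1.325\cdot0.153<0.558$.

*Suppose $0\le\omega\le\pi/4$.* Since $|\varphi-1|<0.57$, both $\operatorname{Re}A$ and $\operatorname{Re}B$ are positive. It suffices to show that $\operatorname{Im}A\ge0\ge\operatorname{Im}B$.

If $\sin\omega\ge1/4$, then $\operatorname{Im}A\ge\sin\omega-0.24>0$. Otherwise, note that the $n$-th term of $R_A$ is a real multiple of $e^{i((n+1)\omega+n(n-2)\varepsilon/2)}$. By (13) and $\varepsilon\le\omega$,
$$|\operatorname{Im}R_A|\le\sin\omega\sum_{n\ge3}(n-1)\Big(1+\frac{n^2}2\Big)\frac{\rho^n}{n!}\le5.1\,\kappa\sin\omega .$$
Since $\sin3\omega\ge2.75\sin\omega$, we get $\operatorname{Im}A\ge(1-2.35\kappa)\sin\omega\ge0$.

For even $n$, the $n$-th term of $R_B$ is a real multiple of $e^{i(n\omega+n(n-3)\varepsilon/2)}$, of modulus at most $\rho^n/(n!\cos(\varepsilon/2))$. For odd $n$, its modulus is $|\sin((n-1)\varepsilon/2)|\,\rho^n/(n!\cos(\varepsilon/2))$. By (13),
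$$|\operatorname{Im}R_B|\le\frac{\sin\omega}{\cos(\pi/8)}\Big(\frac{\rho^3}6+\sum_{n\ge4}\binom n2\frac{\rho^n}{n!}\Big)\le0.76\,\kappa\sin\omega .$$
Since $\sin(2\omega-\varepsilon)\ge\sin\omega$, we get $\operatorname{Im}B\le0$.

This completes the proof of Proposition 3, and hence of Theorem 1. ∎

## 7. Proof of Theorem 2

The idea is that, for large $k$, the $k$-th zero develops a singularity near $q=-1$ that is stronger than its singularity at $q=1$.

Suppose that $g_k(q)=1-kq^{1-k}/\xi_k(q)=\sum_n\hat a_{k,n}q^n$ has nonnegative coefficients for infinitely many $k$. The function $g_k$ continues analytically along $(0,1)$ and is less than $1$ there. By Pringsheim's theorem its series converges in $\mathbb D$, and $|g_k|<1$.

By Montel's theorem, along a subsequence,
$$1-g_k(e^{-s/k})\to A(s),\qquad1-g_k(-e^{-s/k})\to B(s)$$
locally uniformly in $\operatorname{Re}s>0$. Nonnegativity of the coefficients shows that $-A''$ is nonnegative and nonincreasing on $(0,\infty)$, and that
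$$|B''(s)|\le-A''(\operatorname{Re}s). \tag{14}$$

For real $s>0$, put $t=s/k$, $q=e^{-t}$ and $\lambda_j=1/\xi_j(q)$. By Section 2, $0<\lambda_j\le et$ and $\sum\lambda_j=1$. Also $t^{1-n}\sigma_n\le\tau_n$, and $t^{1-n}\sigma_n\to\tau_n$ as $k\to\infty$.

**Step 1: an upper bound for $B''$.** We have $\lambda_k/t\to\Lambda(s):=A(s)e^{-s}/s\le e$. From $\sigma_n\le k(et)^n+\lambda_k^{n-1}$ we get
$$\tau_n\le se^n+\Lambda(s)^{n-1}.$$
Stirling's formula gives $\tau_n\ge e^n/(3n^{3/2})$. For small $s$, take $n=\lfloor(6s)^{-2/3}\rfloor$. Then $\Lambda(s)\ge e\,s^{1/(n-1)}$, so $A(s)=es+O(s^{8/5})$ as $s\downarrow0$.

Since $-A''$ is nonincreasing, $-s^2A''(2s)\le2A(s)-A(2s)=O(s^{8/5})$. By (14),
$$|B''(s)|=O\big((\operatorname{Re}s)^{-2/5}\big)\qquad(\operatorname{Re}s\downarrow0). \tag{15}$$

**Step 2: identification of $B$.** We have $(-1)^{n(n-1)/2}=\operatorname{Re}((1-i)i^n)$. So, for real $x$ and $0<q<1$,
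$$f(x;-q)=\operatorname{Re}\big((1-i)f(ix;q)\big)=\sqrt2\,|f(ix;q)|\cos\Big(\frac\pi4+\sum_j\arctan(\lambda_jx)\Big).$$
The real zeros of $f(\cdot;-q)$ are therefore the simple zeros $(-1)^{l-1}y_l$, $l\ge1$, where
$$\sum_j\arctan(\lambda_jy_l)=(2l-1)\pi/4 .$$
For small $q$, all zeros of $f(\cdot;-q)$ have distinct moduli, so they are all real. Thus $1-g_k(-q)=kq^{1-k}/y_k$ for small $q$. By real analyticity this holds for all $q\in(0,1)$.

Locally uniformly in $|X|<1/e$,
$$\frac{2t}\pi\sum_j\arctan(\lambda_jX/t)\ \longrightarrow\ S(X):=\frac2\pi\sum_{n\text{ odd}}(-1)^{(n-1)/2}\frac{\tau_nX^n}n .$$
Take $X>0$ small and $s=S(X)$. At the point $ty_k$ the left side equals $s-t/2$. By monotonicity, $ty_k\to X$. Hence
$$X\,B(S(X))=S(X)\,e^{S(X)}. \tag{16}$$
On the half-disc $\{|X|<1/e,\ \operatorname{Re}X>0\}$ every arctangent above has positive real part. So $\operatorname{Re}S>0$ there, by the open mapping theorem. The identity theorem extends (16) to the whole half-disc.

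**Step 3: the singularity.** Let $T(z)=\sum\tau_nz^n$ be the tree function, which satisfies $Te^{-T}=z$. It is analytic at $-1/e$. At $1/e$ it has the convergent expansion $1-\sqrt{2(1-ez)}+\cdots$. We have
$$XS'(X)=\frac{T(iX)-T(-iX)}{\pi i}.$$

Let $X=i/e+\delta e^{-i\pi/4}$ with $\delta\downarrow0$. This point lies in the half-disc. The value $S(X)$ tends to a nonzero purely imaginary number, and
$$S'(X)\to\frac e\pi\big(1-T(-1/e)\big)>0,\qquad|S''(X)|\asymp\delta^{-1/2}.$$
In particular $\operatorname{Re}S(X)\asymp\delta$. Differentiating (16) twice gives
$$B''(S)=\frac{Se^S\,S''}{X^2(S')^3}+O(1).$$
So $|B''(S(X))|\asymp\delta^{-1/2}$, whereas (15) bounds it by $O(\delta^{-2/5})$. This contradiction proves Theorem 2. ∎
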